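\documentclass[12pt]{amsart}
\usepackage[text={500pt,650pt},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheoremstyle{runin}{5pt}{5pt}{\itshape}{}{\bfseries}{:}{.5em}{\thmname{#1}\thmnumber{ #2}\thmnote{, #3}}
\theoremstyle{runin}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Direct Coupling Analysis in subquadratic time]{Two grains of wheat: \\ Direct Coupling Analysis in subquadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\begin{flushright}
His reasons are as two grains of wheat hid in two bushels of chaff:\\
you shall seek all day ere you find them.\\
--- \textit{The Merchant of Venice}, Act I, Scene I.
\end{flushright}
\end{quotation}

\section{Introduction}

The verb \textit{winnow} comes from the word for wind. It names a way of separating grain from chaff without picking up each piece. Direct Coupling Analysis (DCA), the inference of an Ising or Potts model from samples, needs such a method. A system of $N$ variables has about $N^2/2$ possible couplings, few of them are large, and the standard procedures examine every one.

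In their survey of statistical physics and inference, Aurell, Barbier, Decelle and Mulet \cite{ABDM} ask for speed-ups that would take DCA to the scale of the human genome. They compare the task to the \emph{light bulb problem}, in which one correlated pair is hidden among $N$ otherwise independent spins. However weak the correlation, that problem can be solved in time $N^{2\omega/3+\eta}$ for any $\eta>0$, where $\omega$ is the exponent of matrix multiplication \cite{KKK,Alman}. For general Ising and Potts models the established running time has remained $N^2$, up to logarithms \cite{Bresler,KM,WSD}.

We prove that the light bulb exponent is attainable for DCA. From $O(\log N)$ samples of any Ising or Potts model with bounded local fields, all couplings can be recovered to any fixed accuracy in time $N^{2\omega/3+\eta}$. The graph is arbitrary, there is no high-temperature condition, and the exponent does not depend on the accuracy. The bound $\omega<2.371339$ \cite{ADVXXZ} gives time $O(N^{1.581})$. The recently announced bound $\omega\le 9/4$ \cite{OpenAI}, on which none of our proofs depend, gives $N^{3/2+\eta}$. For interactions among $t$ variables we likewise reduce the cost from $N^t$ to $N^{\omega t/3+\eta}$, for every $t$. These results are asymptotic, and their prefactors are too large for present-day data.

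Sect.~\ref{sec:dca} states the result and compares it with earlier work. Sect.~\ref{sec:search} develops the main tool, a correlation search that assumes nothing about the background correlations. Sect.~\ref{sec:plm} uses it to maximize the pseudo-likelihood and recover the couplings.

\section{Direct Coupling Analysis (DCA) and its cost}\label{sec:dca}

\subsection{Definition, main result, and consequences}
Fix an order $t\ge2$ and write $[q]=\{1,\dots,q\}$, with $q\ge2$. We consider the Gibbs-Boltzmann distribution
\begin{equation}\label{eq:model}
p(x)\propto\exp\Big(\sum_{S\subseteq[N],\ 1\le|S|\le t}J_S(x_S)\Big),\qquad x\in[q]^N .
\end{equation}
The Potts model is the case $t=2$, and the Ising model is $t=q=2$. We use the zero-sum gauge, in which each table $J_S$ sums to zero over each of its arguments. Let $\|J_S\|$ be the largest absolute entry of the table. The model has \emph{width} at most $\lambda$ if
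\begin{equation}
\sum_{S\ni i}\|J_S\|\le\lambda\qquad\text{for every site } i .
\end{equation}
This is the usual hypothesis \cite{KM,WSD}. It covers bounded interactions on graphs of bounded degree at any fixed positive temperature, and it allows unbounded degrees.

Call a set $S$ with $1\le |S|\le t$ \emph{exposed} if $J_{S'}=0$ for every $S'\supsetneq S$. All sets of size $t$ are exposed. In particular, in an Ising or Potts model every pair is exposed.

We count arithmetic operations, comparisons, elementary functions and random draws at unit cost. The exponent $\omega\in[2,3]$ is the infimum of the $\omega'$ for which $m\times m$ matrices can be multiplied in $O(m^{\omega'})$ operations. Throughout, $\eta\in(0,1)$ is fixed. Constants in $O(\cdot)$ depend only on $t$ and $\eta$, and $c$ denotes a constant depending only on $t$.

\begin{theorem}[DCA at the light bulb exponent]\label{thm:main}
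Let $\varepsilon\in(0,1]$, $\delta\in(0,1/2]$ and $\Gamma=qe^{\lambda}/\varepsilon$. There is a randomized algorithm which, given $\lambda,\varepsilon,\delta$ and $M=O\big(\Gamma^{c/\eta}\log(N/\delta)\big)$ independent samples from a model \eqref{eq:model} of width at most $\lambda$, runs in time
\[
O\big(\Gamma^{c/\eta}\,N^{\omega t/3+\eta}\,\log^2(N/\delta)\big)
\]
and returns a list of tables $\hat J_S$, those not listed being zero. With probability at least $1-\delta$,
\[
\|\hat J_S-J_S\|\le\varepsilon\qquad\text{for every exposed } S .
\]
\end{theorem}

The criterion stressed in \cite{ABDM} is the quality of the $k$ leading predictions. For $t=2$, rank the pairs by $\|\hat J_S\|$. Then, simultaneously for all $k$, each of the first $k$ pairs has true strength at least the $k$th largest true strength minus $2\varepsilon$. No gap is needed.

The theorem also gives the structure of the model. Call an exposed $S$ with $J_S\neq0$ a maximal interaction, and suppose that all of these have $\|J_S\|>2\varepsilon$. Select the sets with $\|\hat J_S\|>\varepsilon$. Every maximal interaction is selected. A set contained in no maximal interaction is exposed and has $J_S=0$, so it is not selected. The maximal selected sets are therefore exactly the maximal interactions, and these determine the interaction graph.

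Finally, consider spins $x_i=\pm1$ with the single interaction $J\prod_{i\in S}x_i$, where $|S|=t$. For $t=2$ this is the light bulb problem. For general $t$ it is the law of the positively labelled examples of a noisy parity on $t$ variables. These connections are known \cite{Bresler,BGS,KM}. The best exponents known to us for weak signals are $2\omega/3$ for the first problem and, for large $t$, $\omega t/3$ for the second \cite{Valiant,KKK}. Lowering the exponent in Theorem~\ref{thm:main} would thus require progress already on models with \emph{one} interaction.

\subsection{Earlier methods and the quadratic barrier}
Bresler \cite{Bresler} learned Ising models of bounded degree in time $\tilde O(N^2)$, where the tilde hides logarithms, and drew attention to the relevance of light bulb algorithms. Nearly optimal sample sizes were obtained by interaction screening \cite{VMLC}. They were obtained in time $\tilde O(N^2)$, for bounded width and general alphabets, by Klivans and Meka \cite{KM} and by Wu, Sanghavi and Dimakis \cite{WSD}. At order $t$ the general algorithms scan all of the roughly $N^t$ possible interactions \cite{KM,HKM,VML}. For fixed $t$ and $\eta$ our sample size has the same form as the best of these, a power of $\Gamma$ times $\log N$, but the power is larger. Exponential dependence on $\lambda$ is unavoidable \cite{SW}, and a power growing as $1/\eta$ already appears in the light bulb algorithm of \cite{KKK}.

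Several faster approaches exist. Gao, Zhou and Aurell \cite{Gao} filter the data by correlations before inference. Such filters can miss large couplings: in an Ising triangle with $J_{13}=J_{23}=\beta$ and $\tanh J_{12}=-\tanh^2\beta$, spins 1 and 2 are independent. Peixoto \cite{Peixoto} combines greedy coordinate descent with a second-neighbour search. The method is fast in practice, but its subquadratic bound rests on a conjecture about that search. Greedy coordinates can also be chosen by locality-sensitive hashing \cite{DRT,XSS}. The saving that hashing gives in the exponent, however, vanishes as the correlations sought become weak \cite{KKK}.

Valiant's algorithm \cite{Valiant} and its improvement by Karppa, Kaski and Kohonen \cite{KKK} handle weak correlations, but they require a promise that few pairs exceed a background level. Their running times contain a term proportional to the number of such pairs, which in an ordered phase can be of order $N^2$. In robust statistics and sparse PCA, Pensia \cite{Pensia} and Iakovidis and Pensia \cite{IP} complement Valiant's algorithm with a separate treatment of the case of many correlated pairs. Our need is different: we must find a partner for \emph{every} variable that has a strong one, without loss in the exponent.

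\section{Correlation search without a promise}\label{sec:search}

\subsection{Definition and amplification}
Let $A_u,B_v\in[-1,1]^M$ be arbitrary vectors, for $u,v\in[n]$. To a tuple $(u,\mathbf v)=(u,v_1,\dots,v_{t-1})$ we associate the correlation
\begin{equation}
C_{u\mathbf v}=\frac1M\sum_{m=1}^M A_u(m)\prod_{j=1}^{t-1}B_{v_j}(m).
\end{equation}
We call $u$ the \emph{row} of the tuple. Given $\rho\in(0,1/2]$, put
\begin{equation}\label{eq:tau}
\zeta=\frac{\eta}{7t},\qquad \tau=\rho^{2t/\zeta}.
\end{equation}
A tuple is \emph{strong} if $|C_{u\mathbf v}|\ge\rho$, \emph{heavy} if $|C_{u\mathbf v}|\ge\tau$, and \emph{light} if it is not heavy. To \emph{test} a tuple is to compute its correlation, at cost $O(M)$. A row is \emph{served} once a test has found a heavy tuple in it.

\begin{theorem}[a partner for every row]\label{thm:search}
There is a randomized algorithm which, on every input, runs in time $O\big(M(n^{\omega t/3+\eta}+1/\tau)\big)$ and with probability at least $1/2$ serves every row that contains a strong tuple.
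\end{theorem}

The rest of this section is the proof. Amplification by products and aggregation with random signs are due to Valiant \cite{Valiant}. Computing the aggregates by matrix multiplication is due to \cite{KKK}. Hashing into cells and decoding indices bit by bit come from sketching \cite{CCF,Pagh}. Our addition is the way these are organized so that no promise is needed.

Pad with zero vectors so that $n=h^3$ for an integer $h$, and let $L=\lceil n^\zeta\rceil$. If $n$ is below a constant, or if $n^\zeta<1/\rho$, we test all tuples in time $O(M/\tau)$. So assume that $n$ is large and $n^\zeta\ge1/\rho$. An event is \emph{overwhelmingly likely} if its failure probability decays faster than every power of $n$. It suffices to achieve time $O(Mn^{\omega t/3}L^{7t})$.

Let $k=\lfloor\zeta\log n/\log(1/\rho)\rfloor$, so that $1\le k\le\log_2n$. Since $\lfloor y\rfloor\ge y/2$ for $y\ge1$,
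\[
\rho^k\ge 1/L,\qquad \tau^k\le n^{-t}.
\]
We will choose a noise level $\nu$ with $2n^{-t}\le\nu\le1/L$ for which $d=L/\nu^2$ is an integer. Draw independent uniform indices $m_{\gamma,1},\dots,m_{\gamma,k}\in[M]$ for each $\gamma\in[d]$. Set $\tilde A_u(\gamma)=\prod_{j\le k}A_u(m_{\gamma,j})$, and define $\tilde B_v$ from $B_v$ with the same indices. This costs $O(ndk)$.

The correlation $\tilde C_{u\mathbf v}$ of the new vectors is an average of $d$ independent variables in $[-1,1]$, each with mean $C_{u\mathbf v}^k$. By Hoeffding's inequality it deviates from this mean by more than $\nu/2$ with probability at most $2e^{-L/8}$. It is therefore overwhelmingly likely that, for all tuples,
\begin{equation}\label{eq:amp}
\text{light}\ \Rightarrow\ |\tilde C_{u\mathbf v}|\le\nu,\qquad\qquad
\text{strong}\ \Rightarrow\ |\tilde C_{u\mathbf v}|\ge\frac1{2L}.
\end{equation}
We condition on \eqref{eq:amp}. All later random choices are fresh, and tests always use the original vectors.

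\subsection{Case 1: Pairs}
Let $t=2$, and call $v$ the \emph{column} of the pair $(u,v)$. Take $\nu=1/(2L^2\sqrt h)$, so that $d=4L^5h$. Define
\[
V_{uv}=\tilde C_{uv}^4,\qquad \theta_2=(2L)^{-4},\qquad\theta_1=\theta_2/h .
\]
Then \eqref{eq:amp} gives
\begin{equation}\label{eq:levels}
\text{light}\ \Rightarrow\ V_{uv}\le\frac{\theta_1}{Lh}=\frac{\theta_2}{Lh^2},\qquad\qquad
\text{strong}\ \Rightarrow\ V_{uv}\ge\theta_2 .
\end{equation}
In particular, a pair with $V_{uv}\ge\theta_1$ is heavy. Let $U$ be the set of rows not yet served. The algorithm has three stages. The first two remove from $U$ the rows whose many heavy pairs would mask the signal in the next stage.

\medskip\noindent\textbf{A pass at rate $r$.}
This is the basic operation of the last two stages. Draw uniformly random maps $f,g:[n]\to[h^2]$ and signs $\sigma_u,\sigma'_v$, and put each column in a set $Q$ with probability $r$, all independently. Label the pairs by the binary digits of $u-1$ and $v-1$. Let $\chi_0=1$, and let $\chi_j(u,v)=\pm1$ encode the $j$th digit of the label. There are $\ell=1+2\lceil\log_2n\rceil$ of these functions. For every $j$ and every \emph{cell} $(\alpha,\beta)\in[h^2]^2$ compute
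\begin{equation}\label{eq:sketch}
Z^{j}_{\alpha\beta}=\sum_{\substack{u\in U\\ f(u)=\alpha}}\ \sum_{\substack{v\in Q\\ g(v)=\beta}}\sigma_u\sigma'_v\,\chi_j(u,v)\,\tilde C_{uv}^2 .
\end{equation}
Each cell proposes the pair, if there is one, with $\chi_j(u,v)=\operatorname{sign}(Z^j_{\alpha\beta}Z^0_{\alpha\beta})$ for all $j$. We test all proposed pairs and update $U$.

\begin{lemma}[cost and success of a pass]\label{lem:pass}
A pass takes time $O(h^{2\omega}L^{12}+h^4M)$. Let $\theta>0$, and suppose that the matrix $\min(1,V_{uv}/\theta)$ on $U\times[n]$ has row sums at most $W_{\rm r}$ and column sums at most $W_{\rm c}$. If $u\in U$ and $V_{uv}\ge\theta$, then
\begin{equation}\label{eq:fail}
\Pr\big[(u,v)\text{ is not proposed}\mid v\in Q\big]\le\ell\Big(\frac{2rW_{\rm r}}{h}+\frac{W_{\rm c}}{h^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Each $\chi_j$ depends on $u$ alone or on $v$ alone, so for the cost it can be absorbed into the signs. Then $Z^j_{\alpha\beta}=d^{-2}\langle X_\alpha,Y_\beta\rangle$ is an entrywise inner product of the $d\times d$ matrices
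\[
X_\alpha=\sum_{u\in U,\,f(u)=\alpha}\sigma_u\tilde A_u\tilde A_u^{\mathsf T},\qquad
Y_\beta=\sum_{v\in Q,\,g(v)=\beta}\sigma'_v\tilde B_v\tilde B_v^{\mathsf T}.
\]
Split these sums into groups of at most $h$ terms. There are at most $h^2+n/h=2h^2$ groups on each side. Each group is a product of a $d\times h$ and an $h\times d$ matrix, which reduces to $O(L^{10})$ square products of size $h$. All the $X_\alpha$ and $Y_\beta$ therefore cost $O(h^{2+\omega}L^{11})$, where one factor $L$ accounts for $\omega$ being an infimum. The inner products form one product of an $h^2\times d^2$ and a $d^2\times h^2$ matrix, which costs $O(h^{2\omega}L^{11})$. Since $2+\omega\le2\omega$ and $\ell\le L$, and there are at most $h^4$ tests, the time bound follows.

Now condition on $v\in Q$. Another pair $(u',v')\in U\times[n]$ contributes to the cell of $(u,v)$ with probability
\[
\pi_{u'v'}=\begin{cases}r/h^2&\text{if }u'=u,\\ 1/h^2&\text{if }v'=v,\\ r/h^4&\text{otherwise.}\end{cases}
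\]
The probability that some other pair with $V_{u'v'}\ge\theta$ contributes is at most the sum of $\pi_{u'v'}$ over such pairs. Consider next the total contribution to $Z^j$ in this cell of the pairs with $V_{u'v'}<\theta$. The products $\sigma_{u'}\sigma'_{v'}$ are orthonormal, so its second moment is $\sum\pi_{u'v'}V_{u'v'}$, summed over those pairs. By Markov's inequality its absolute value reaches $\sqrt\theta$ with probability at most $\sum\pi_{u'v'}V_{u'v'}/\theta$.

If none of these events occurs for any $j$, the term of $(u,v)$, of size $\tilde C_{uv}^2\ge\sqrt\theta$, fixes the sign of every $Z^j$ in its cell. The pair is then proposed. The failure probability is thus at most
\[
\ell\sum_{(u',v')\ne(u,v)}\pi_{u'v'}\min(1,V_{u'v'}/\theta)
\le\ell\Big(\frac{rW_{\rm r}}{h^2}+\frac{W_{\rm c}}{h^2}+\frac{rnW_{\rm r}}{h^4}\Big),
\]
and $n=h^3$ gives \eqref{eq:fail}.
\end{proof}

\noindent\textbf{Stage 0, direct sampling.}
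In each row, test $hL^2$ uniformly random columns. A row with more than $h^2/L$ heavy pairs stays in $U$ with probability at most $(1-1/(hL))^{hL^2}\le e^{-L}$.

Next treat the columns one at a time. A \emph{run} tests the column against uniformly random rows from $[n]$. It ends when a new row is served, or after $hL^2$ tests. We start another run after each successful one, and move to the next column after an unsuccessful one. A row can be newly served only once, so there are at most $2n$ runs in total. A run that starts with more than $h^2/L$ heavy partners of the column in $U$ is unsuccessful with probability at most $e^{-L}$.

The stage costs $O(h^4L^2M)$, and afterwards it is overwhelmingly likely that
\begin{equation}\label{eq:thin0}
\text{every row and every column of $U\times[n]$ has at most $h^2/L$ heavy pairs.}
\end{equation}
This property persists as $U$ shrinks.

\medskip\noindent\textbf{Stage 1, diluted passes.}
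Make $L^2$ passes at rate $r=1/h$. We apply Lemma~\ref{lem:pass} with $\theta=\theta_1$. In any row or column, the heavy pairs contribute at most $h^2/L$ to the sum, by \eqref{eq:thin0}. The light pairs contribute at most $n/(Lh)=h^2/L$, by \eqref{eq:levels}. We may thus take $W_{\rm r}=W_{\rm c}=2h^2/L$, and the bound \eqref{eq:fail} is $6\ell/L\le1/2$.

Suppose a row of $U$ has more than $h/L$ pairs with $V_{uv}\ge\theta_1$. Choose $D=\lceil h/L\rceil$ of them, so that $1/L\le Dr\le1/2$. For each, consider the event that $v\in Q$ and $(u,v)$ is proposed. Each event has probability at least $r/2$, and any two occur together with probability at most $r^2$. By Bonferroni's inequality one pass serves the row with probability at least
\[
\frac{Dr}2-\frac{(Dr)^2}2\ge\frac1{4L}.
\]
The row survives all the passes with probability at most $e^{-L/4}$. It is therefore overwhelmingly likely that
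\begin{equation}\label{eq:thin1}
\text{every row of $U$ has at most $h/L$ pairs with $V_{uv}\ge\theta_1$.}
\end{equation}

\medskip\noindent\textbf{Stage 2, full passes.}
Make $L$ passes at rate $r=1$, and apply Lemma~\ref{lem:pass} with $\theta=\theta_2$. Split a row of $U$ into the pairs with $V_{uv}\ge\theta_1$, the other heavy pairs, and the light pairs. By \eqref{eq:thin1}, \eqref{eq:thin0} and \eqref{eq:levels} respectively, the row sum is at most
\[
\frac hL+\frac{h^2}{L}\cdot\frac1h+h^3\cdot\frac1{Lh^2}=\frac{3h}L .
\]
Since $\theta_2\ge\theta_1$, the column sums are still at most $2h^2/L$. The bound \eqref{eq:fail} is now $8\ell/L\le1/2$. Each pass therefore serves an unserved row containing a strong pair with probability at least $1/2$. Such a row survives the stage with probability at most $2^{-L}$.

The three stages together cost $O(Mh^{2\omega}L^{14})$. This proves Theorem~\ref{thm:search} for $t=2$.

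\subsection{Case 2: Three or more variables}
For $t\ge3$ we can afford to keep the rows separate, and one stage suffices. Take $\nu=1/(2L^th^{t/2})$, so that $d=4L^{2t+1}h^t$. Let $j_0=\lceil t/3\rceil-1$. Since $3j_0\ge t-3$ and $3(t-1-j_0)=3\lfloor2t/3\rfloor\ge t$, there are $e_1,\dots,e_{t-1}\in\{0,1,2,3\}$ with
\[
\sum_{j\le j_0}e_j=t-3,\qquad\sum_{j>j_0}e_j=t .
\]
Cut the range of $v_j$ into $h^{e_j}$ equal blocks. A cell now consists of a row $u$ and one block $I_j$ for each $j$. It contains $h^t$ tuples. With independent random signs $\sigma^j_v$, compute for every cell
\[
Z=\sum_{\mathbf v\in I_1\times\dots\times I_{t-1}}\tilde C_{u\mathbf v}\prod_j\sigma^j_{v_j}
=\frac1d\sum_{\gamma=1}^d\tilde A_u(\gamma)\prod_j\Big(\sum_{v\in I_j}\sigma^j_v\tilde B_v(\gamma)\Big).
\]
The block sums cost $O(nd)$. There are $h^t$ choices of $(u,I_1,\dots,I_{j_0})$ and $h^t$ choices of the remaining blocks. All the values $Z$ are therefore the entries of one product of an $h^t\times d$ and a $d\times h^t$ matrix, which costs $O(h^{\omega t}L^{3t+1})$.

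Flag the cells with $|Z|\ge1/(2L)$. In each row that has a flagged cell, pick one such cell and test all its tuples. This costs $O(nh^tM)=O(h^{2t}M)$.

It is overwhelmingly likely that every flagged cell contains a heavy tuple. Indeed, take a cell of light tuples and carry out the sums over $v_1,\dots,v_{t-1}$ one after the other. At step $j$ the summands are independent of the signs $\sigma^j$. By Hoeffding's inequality each partial sum is at most $\sqrt{L|I_j|}$ times the largest summand in absolute value, except with probability $2e^{-L/2}$. Over all cells there are at most $tn^t$ partial sums. Outside these exceptions $|Z|\le L^{(t-1)/2}h^{t/2}\nu<1/(2L)$.

Conversely, suppose a cell contains a strong tuple $(u,\mathbf v)$. Write $Z=\sigma^1_{v_1}Z'+Z''$, where $Z'$ and $Z''$ do not involve $\sigma^1_{v_1}$. Given all other signs, $|Z|\ge|Z'|$ with probability at least $1/2$. The sum $Z'$ has the same form as $Z$, with the first index fixed. Iterating, $|Z|\ge|\tilde C_{u\mathbf v}|\ge1/(2L)$ with probability at least $2^{1-t}$.

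After $L$ repetitions with fresh signs, it is thus overwhelmingly likely that every row with a strong tuple is served. The total time is $O(Mh^{\omega t}L^{3t+2})$. This completes the proof of Theorem~\ref{thm:search}. \qed

\section{From correlations to couplings}\label{sec:plm}

\subsection{Pseudo-likelihood maximization}
Fix a site $i$. Its \emph{features} are the indicators $\phi(x)=\one[x_T=b]$, where $T\subseteq[N]\setminus\{i\}$, $|T|\le t-1$ and $b\in[q]^T$. They include the constant function. A vector $w=(w_{a\phi})$, with $a\in[q]$, defines a local field and a conditional law
\[
z_w(a,x_{\setminus i})=\sum_\phi w_{a\phi}\phi(x),\qquad
p_w(a\mid x_{\setminus i})=\frac{e^{z_w(a,x_{\setminus i})}}{\sum_{a'}e^{z_w(a',x_{\setminus i})}} .
\]
Pseudo-likelihood maximization \cite{Besag} minimizes, at every site, the convex function
\[
\cL_i(w)=-\frac1M\sum_{m=1}^M\log p_w\big(x_i^{(m)}\mid x^{(m)}_{\setminus i}\big).
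\]
We have $\cL_i\ge0$ and $\cL_i(0)=\log q$. The partial derivatives are correlations between residuals and features:
\begin{equation}\label{eq:grad}
\partial_{a\phi}\cL_i(w)=\frac1M\sum_{m=1}^M\Big(p_w\big(a\mid x^{(m)}_{\setminus i}\big)-\one[x_i^{(m)}=a]\Big)\phi(x^{(m)}).
\end{equation}
The second derivative in a direction $w'$ is an average of variances of $z_{w'}$, and so is at most $\|w'\|_1^2$.

Theorem~\ref{thm:search} may return a feature that is far from the best one and reflects only an indirect correlation. Such a feature still lowers $\cL_i$ by a definite amount, and this can happen only a bounded number of times. The same reasoning underlies Bresler's entropy argument \cite{Bresler} and weak greedy approximation with rescaling \cite{Temlyakov}. It needs no assumption on the data, which may be dependent and need not come from a model of the form \eqref{eq:model}.

\begin{theorem}[fast pseudo-likelihood on arbitrary data]\label{thm:plm}
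Let $\rho,\delta\in(0,1/2]$, let $\tau$ be as in \eqref{eq:tau}, and put $s=\lceil2\tau^{-2}\log q\rceil$ and $R=s\tau$. Given any $M$ configurations, one can compute in time $O\big((q/\rho)^{c/\eta}MN^{\omega t/3+\eta}\log(N/\delta)\big)$ vectors $w_1,\dots,w_N$, each with at most $s$ nonzero entries and with $\|w_i\|_1\le R$. With probability at least $1-\delta$ they satisfy
\begin{equation}\label{eq:oracle}
\cL_i(w_i)\le\cL_i(w')+\rho\,(1+\|w'\|_1)\qquad\text{for all } i\text{ and all } w' .
\end{equation}
\end{theorem}

\begin{proof}
Start with all $w_i=0$ and all sites active. Repeat the following round until no site is active.
\begin{enumerate}
\item \emph{Shrink.} At each active site, while $\langle\nabla\cL_i(w_i),w_i\rangle>\rho$, multiply $w_i$ by $1-\rho/R^2$.
\item \emph{Search.} For all active sites together, look for coordinates with $|\partial_{a\phi}\cL_i(w_i)|\ge\tau$, as described below.
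\item \emph{Step.} At each site where such a coordinate was found, move one of them by $\tau$ against the sign of the derivative. Retire the other sites.
\end{enumerate}

A step lowers $\cL_i$ by at least $\tau^2-\tau^2/2=\tau^2/2$. Note that $R\ge\max(1/\rho,\log q)$. If $\|w_i\|_1\le R$, a shrinking lowers $\cL_i$ by at least
\[
\frac{\rho^2}{R^2}-\frac12\Big(\frac\rho{R^2}\Big)^2R^2=\frac{\rho^2}{2R^2},
\]
and it increases neither the norm nor the support. By induction on the moves, $\cL_i$ always decreases, the site makes at most $s$ steps, and $\|w_i\|_1\le s\tau=R$ throughout. There are thus at most $s+1$ rounds, and at most $2R^2\rho^{-2}\log q$ shrinkings per site. Evaluating the residuals and the shrinking condition at one site costs $O(M(s+q))$.

For the search, colour the sites red or blue independently and uniformly. As vectors $A_u$ take the residuals in \eqref{eq:grad}, one for each active red site $i$ and each state $a$. As vectors $B_v$ take the constant $1$ and the indicators $\one[x_j=b]$ of the blue sites, evaluated on the data. Pad both families with zeros to size $n=qN+1$ and apply Theorem~\ref{thm:search}.

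A nonzero product of $t-1$ vectors $B_v$ is a feature of every red site. Hence a heavy tuple in row $(i,a)$ gives a coordinate with $|\partial_{a\phi}\cL_i|\ge\tau$. Conversely, a coordinate with $|\partial_{a\phi}\cL_i|\ge\rho$ gives a strong tuple whenever $i$ is red and the sites of $\phi$ are blue. This has probability at least $2^{-t}$. We repeat the colouring and the search $\lceil2^{t+1}\log(N(s+1)/\delta)\rceil$ times per round. Then, with probability at least $1-\delta$, no site is ever retired while it has such a coordinate.

On this event every final $w_i$ has $\|\nabla\cL_i(w_i)\|_\infty<\rho$ and $\langle\nabla\cL_i(w_i),w_i\rangle\le\rho$. Convexity gives
\[
\cL_i(w_i)-\cL_i(w')\le\langle\nabla\cL_i(w_i),w_i-w'\rangle\le\rho+\rho\|w'\|_1 .
\]
The time bound follows because $s$, $R$ and $1/\tau$ are at most $(q/\rho)^{c/\eta}$.
\end{proof}

The shrinking is needed because $\|w_i\|_1$ can be much larger than $1/\rho$, so that a small gradient alone would not give \eqref{eq:oracle}. With it, the wide gap between $\tau$ and $\rho$ affects the number of rounds but not the accuracy.

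\subsection{From the fit to the model}
We now prove Theorem~\ref{thm:main}. The passage from a good fit to good parameters, including the use of medians, follows the ideas of \cite{KM,WSD}. We give it in full, because our vectors $w_i$ can have much larger norm than the true parameters.

The true conditional law at site $i$ is $p_{w_i^*}$, where $w_i^*$ lists the entries of the tables $J_S$ with $S\ni i$. Thus
\[
z_{w_i^*}(x)=\sum_{S\ni i}J_S(x_S),\qquad\|w_i^*\|_1\le q^t\lambda,\qquad
p(a\mid x_{\setminus i})\ge\mu:=\frac{e^{-2\lambda}}q .
\]
Set
\begin{equation}
\kappa=\frac{\mu^{t+1}\varepsilon^2}{8\cdot4^t},\qquad\rho=\frac{\kappa}{5+q^t\lambda},
\end{equation}
and run the algorithm of Theorem~\ref{thm:plm} on $M_1$ samples, with failure probability $\delta/3$. Note that $\|w_i^*\|_1\le1/\rho\le R$.

Let $\bar\cL_i(w)=-\E_{x\sim p}\log p_w(x_i\mid x_{\setminus i})$. For $\|w\|_1\le R$ the loss of one sample lies between $0$ and $\log q+R\le2R$. By \eqref{eq:grad} it is $1$-Lipschitz in the $\ell_1$ norm. Take the vectors with at most $s$ nonzero entries and norm at most $R$, and round their entries towards zero to multiples of $\rho/s$. This moves each vector by at most $\rho$. It leaves at most $\big(n^t(2Rs/\rho+1)\big)^s$ vectors per site, where $n=qN+1$. By Hoeffding's inequality and a union bound, a sample of size
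\[
M_1=O\Big(\frac{R^2}{\rho^2}\Big[s\log\frac{nRs}{\rho}+\log\frac1\delta\Big]\Big)
\]
ensures, with probability at least $1-\delta/3$, that $|\cL_i-\bar\cL_i|\le\rho$ at all rounded vectors and at $w_i^*$, for all $i$. Then $|\cL_i(w_i)-\bar\cL_i(w_i)|\le3\rho$. Together with \eqref{eq:oracle} this bounds the mean Kullback-Leibler divergence:
\begin{equation}\label{eq:kl}
\E_{x\sim p}\,{\rm KL}\big(p(\cdot\mid x_{\setminus i})\,\big\|\,p_{w_i}(\cdot\mid x_{\setminus i})\big)
=\bar\cL_i(w_i)-\bar\cL_i(w_i^*)\le\rho(5+q^t\lambda)=\kappa .
\end{equation}

To extract the couplings, let $E_j$ be the operator that averages a function uniformly over $x_j$, and let $\Pi_S=\prod_{j\in S}(1-E_j)$. In the zero-sum gauge, $(1-E_j)J_{S'}$ equals $J_{S'}$ if $j\in S'$ and vanishes otherwise. Hence, for $i\in S$,
\begin{equation}\label{eq:proj}
\Pi_Sz_{w_i^*}=\sum_{S'\supseteq S}J_{S'},\qquad\text{which equals $J_S$ when $S$ is exposed.}
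\end{equation}

\begin{lemma}[a good fit determines the couplings]\label{lem:ident}
Assume \eqref{eq:kl}, let $i\in S$ with $|S|\le t$, and put $\Delta=z_{w_i}-z_{w_i^*}$. Call $x_{\setminus S}$ bad if $|\Pi_S\Delta(b,x_{\setminus S})|>\varepsilon$ for some $b\in[q]^S$. Then $x_{\setminus S}$ is bad with probability at most $1/4$ under $p$.
\end{lemma}

\begin{proof}
Let $\varepsilon'=2^{1-t}\varepsilon$, and let ${\rm osc}(x_{\setminus i})$ be the difference between the largest and smallest values of $\Delta(\cdot,x_{\setminus i})$. We have $|(1-E_i)\Delta|\le{\rm osc}$. With $x_{\setminus S}$ fixed, each of the other factors of $\Pi_S$ at most doubles the maximum absolute value. So if $x_{\setminus S}$ is bad, some value of $x_{S\setminus i}$ has ${\rm osc}>\varepsilon'$. The lower bound $\mu$ on conditional probabilities survives averaging over conditioned variables. By the chain rule, this value therefore has probability at least $\mu^{t-1}$ given $x_{\setminus S}$.

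Where ${\rm osc}>\varepsilon'$, the two conditional laws differ by more than $\mu\varepsilon'/4$ in total variation. Otherwise every ratio $p_{w_i}(a\mid x_{\setminus i})/p(a\mid x_{\setminus i})$ would lie within $\varepsilon'/4$ of $1$, and its logarithm within $\varepsilon'/2$ of $0$. That logarithm is $\Delta(a,x_{\setminus i})$ up to a term independent of $a$, so we would have ${\rm osc}\le\varepsilon'$.

By Pinsker's inequality the divergence at such a configuration is at least $\mu^2\varepsilon'^2/8$. Thus \eqref{eq:kl} gives
\[
\kappa\ge\Pr[\text{bad}]\,\mu^{t+1}\varepsilon'^2/8=4\kappa\Pr[\text{bad}].\qedhere
\]
\end{proof}

Let $M_2$ be the smallest odd integer not below $8\log(3N^t/\delta)$, and take fresh samples $y^{(1)},\dots,y^{(M_2)}$. For each $S$ let $i$ be its smallest element, and define
\begin{equation}
\hat J_S(b)=\operatorname*{median}_{m\le M_2}\ \Pi_Sz_{w_i}\big(b,y^{(m)}_{\setminus S}\big).
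\end{equation}
When $|S|=t$ the argument does not depend on $m$, and this is simply the fitted table in the zero-sum gauge.

By Lemma~\ref{lem:ident} and Hoeffding's inequality, at least half of the samples are bad for a given $S$ with probability at most $e^{-M_2/8}$. There are at most $N^t$ sets. With probability at least $1-\delta/3$, every $S$ therefore has a majority of samples that are not bad. For exposed $S$, \eqref{eq:proj} then gives $\|\hat J_S-J_S\|\le\varepsilon$.

It remains to count the cost. The function $\Pi_Sz_{w_i}$ vanishes unless $S\setminus\{i\}$ is contained in the set $T$ of a feature used by $w_i$. At most $2^{t-1}sN$ tables need to be computed, each in time $O(q^tsM_2)$. Finally, $1/\rho\le\Gamma^{c}$, and so $1/\tau$, $s$ and $R$ are at most $\Gamma^{c/\eta}$. After enlarging $c$, the sample size $M_1+M_2$ and the total time are as stated. This proves Theorem~\ref{thm:main}. \qed

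\subsection{Problems and challenges}
Three questions remain open.

\medskip\noindent\textbf{Prefactors.}
The challenge in \cite{ABDM} asks for computations that are feasible at $N\sim10^6$ to $10^9$. We have lowered the exponent, but we have not met this practical goal. Our proof gives a constant $c$ of order $t^3$, which we made no attempt to optimize, and the best matrix multiplication algorithms are impractical. Strassen's algorithm would give the exponent $1.872$. One possibility is to use a heuristic search, such as that of \cite{Peixoto}, in most rounds of Theorem~\ref{thm:plm}. The proof needs the guaranteed search only before a site is retired.

\smallskip\noindent\emph{Can a subquadratic exponent independent of $\lambda$ and $\varepsilon$ be reached with the sample size of the best quadratic methods?}

\medskip\noindent\textbf{Dense backgrounds.}
Bounded width allows many weak couplings. It excludes a Sherrington-Kirkpatrick background, whose width is of order $\sqrt N$. Theorem~\ref{thm:plm} still holds there, but our recovery argument does not.

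\smallskip\noindent\emph{Can a few strong couplings in a dense spin glass be found in subquadratic time?}

\medskip\noindent\textbf{The exponent.}
Our search uses the internal structure of the known light bulb algorithms. A faster light bulb algorithm of a different kind would not automatically improve it.

\smallskip\noindent\emph{Does every algorithm for one hidden coupling yield an algorithm with the same exponent for all models of bounded width?}

\begin{thebibliography}{99}
\bibitem{ABDM} E. Aurell, J. Barbier, A. Decelle and R. Mulet. The mighty force: statistical inference and high-dimensional statistics. arXiv:2205.00750, 2022.
\bibitem{KKK} M. Karppa, P. Kaski and J. Kohonen. A faster subquadratic algorithm for finding outlier correlations. \emph{ACM Trans. Algorithms}, 2018. arXiv:1510.03895.
\bibitem{Alman} J. Alman. An illuminating algorithm for the light bulb problem. \emph{SOSA}, 2019. arXiv:1810.06740.
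\bibitem{Bresler} G. Bresler. Efficiently learning Ising models on arbitrary graphs. \emph{STOC}, 2015. arXiv:1411.6156.
\bibitem{KM} A. Klivans and R. Meka. Learning graphical models using multiplicative weights. \emph{FOCS}, 2017. arXiv:1706.06274.
\bibitem{WSD} S. Wu, S. Sanghavi and A. Dimakis. Sparse logistic regression learns all discrete pairwise graphical models. \emph{NeurIPS}, 2019.
\bibitem{ADVXXZ} J. Alman, R. Duan, V. Vassilevska Williams, Y. Xu, Z. Xu and R. Zhou. More asymmetry yields faster matrix multiplication. \emph{SODA}, 2025. arXiv:2404.16349.
\bibitem{OpenAI} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, October 2026.
\bibitem{BGS} G. Bresler, D. Gamarnik and D. Shah. Structure learning of antiferromagnetic Ising models. \emph{NIPS}, 2014. arXiv:1412.1443.
\bibitem{Valiant} G. Valiant. Finding correlations in subquadratic time, with applications to learning parities and the closest pair problem. \emph{J. ACM} 62, 2015.
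\bibitem{VMLC} M. Vuffray, S. Misra, A. Lokhov and M. Chertkov. Interaction screening: efficient and sample-optimal learning of Ising models. \emph{NIPS}, 2016. arXiv:1605.07252.
\bibitem{HKM} L. Hamilton, F. Koehler and A. Moitra. Information theoretic properties of Markov random fields, and their algorithmic applications. \emph{NIPS}, 2017.
\bibitem{VML} M. Vuffray, S. Misra and A. Lokhov. Efficient learning of discrete graphical models. \emph{NeurIPS}, 2020.
\bibitem{SW} N. Santhanam and M. Wainwright. Information-theoretic limits of selecting binary graphical models in high dimensions. \emph{IEEE Trans. Inf. Theory} 58, 2012.
\bibitem{Gao} C.-Y. Gao, H.-J. Zhou and E. Aurell. Correlation-compressed direct-coupling analysis. \emph{Phys. Rev. E} 98, 032407, 2018.
\bibitem{Peixoto} T. Peixoto. Scalable network reconstruction in subquadratic time. arXiv:2401.01404, 2024.
\bibitem{DRT} I. Dhillon, P. Ravikumar and A. Tewari. Nearest neighbor based greedy coordinate descent. \emph{NIPS}, 2011.
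\bibitem{XSS} Z. Xu, Z. Song and A. Shrivastava. Breaking the linear iteration cost barrier for some well-known conditional gradient methods using MaxIP data-structures. \emph{NeurIPS}, 2021.
\bibitem{Pensia} A. Pensia. A sub-quadratic time algorithm for robust sparse mean estimation. \emph{ICML}, 2024.
\bibitem{IP} G. Iakovidis and A. Pensia. Fast algorithms for sparse PCA and robust sparse estimation. arXiv:2609.09701, 2026.
\bibitem{CCF} M. Charikar, K. Chen and M. Farach-Colton. Finding frequent items in data streams. \emph{ICALP}, 2002.
\bibitem{Pagh} R. Pagh. Compressed matrix multiplication. \emph{ACM Trans. Comput. Theory} 5, 2013.
\bibitem{Besag} J. Besag. Statistical analysis of non-lattice data. \emph{The Statistician} 24, 1975.
\bibitem{Temlyakov} V. Temlyakov. Greedy approximation in convex optimization. \emph{Constr. Approx.} 41, 2015.
\end{thebibliography}

\end{document}
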